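\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BL}{\mathfrak{BL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[The universal homogeneous Banach lattice]{Exact Homogeneity and Uniqueness for the Universal Homogeneous Banach Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen Tursi's theorem on the separable universal approximately ultra-homogeneous Banach lattice $\BL$. Separable Banach lattices can be placed in $\BL$ so that all positive operators between them extend to $\BL$, exactly, functorially and with the same norm. Isometries extend to automorphisms, and $\Aut(\BL)$ is a universal Polish group. We also show that homogeneity over sublattices with two generators determines $\BL$, whereas continuum many non-isomorphic separable universal lattices are homogeneous over their finite dimensional sublattices. This answers a question of Tursi.
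\end{abstract}

\maketitle
\parindent=0pt
\parskip=3pt

\section{Introduction}

The subject of this paper is the separable universal homogeneous Banach lattice $\BL$. We give an exact form of its homogeneity, valid over every separable lattice, and we find how much homogeneity is needed to determine it.

The model for such results is the Gurarij space $\mathfrak G$. An isometry between finite dimensional subspaces of $\mathfrak G$ extends to a linear automorphism of arbitrarily small distortion \cite{gur}, and is a norm limit of restrictions of surjective isometries \cite{ks}. Its extension property for finite dimensional spaces determines $\mathfrak G$ among separable spaces \cite{lusky}. Ben Yaacov \cite{by} added an exact statement: every separable Banach space has a copy in $\mathfrak G$ whose surjective isometries extend to $\mathfrak G$ through a continuous group homomorphism.

Tursi \cite{tursi} proved that there is a unique separable Banach lattice $\BL$ which contains all separable lattices and is approximately ultra-homogeneous. Thus a lattice isometry between two sublattices of $\BL$ can be approximated, at finitely many points, by automorphisms of $\BL$. She observed that the approximation can in general be neither exact nor uniform on the unit ball. She also left open whether a separable lattice of approximately universal disposition for finite dimensional lattices has to be finitely branchable, and hence isometric to $\BL$.

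Our main result (Theorem \ref{t:functor}) places each non-zero separable lattice $X$ in a copy $\BL(X)$ of $\BL$, so that every positive operator $T:X\to Y$ has a positive extension
\[
\widetilde T:\BL(X)\to\BL(Y),\qquad \|\widetilde T\|=\|T\|.
\]
The extension respects composition and strong convergence, and it preserves lattice homomorphisms and their distortion. Hence every embedding of $X$ in $\BL$ is a pointwise limit of embeddings over which homogeneity is exact, and $\Aut(\BL)$ contains every Polish group (Corollary \ref{c:exact}).

The two restrictions in this theorem, to positive operators and to chosen copies, cannot be removed. The Rademacher embedding $\ell_2\to L_1$ extends for no choice of copies (Proposition \ref{p:positive}). As for arbitrary copies, consider those that contain a quasi-interior point of $\BL$. Any two such copies of $X$ are exactly conjugate by lattice isomorphisms of arbitrarily small distortion if and only if $X$ is finite dimensional (Theorem \ref{t:allcopies}).

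We then turn to uniqueness. A separable lattice which contains the lattices $\ell_\infty^n(\ell_1^n)$ and is approximately ultra-homogeneous over sublattices with two generators is isometric to $\BL$ (Theorem \ref{t:two}). Finite dimensional sublattices do not suffice, in contrast with the case of $\mathfrak G$. There are continuum many pairwise non-isomorphic separable universal lattices which are approximately ultra-homogeneous over them, and which are not finitely branchable (Theorem \ref{t:many}). This answers Tursi's question. Ferenczi, Lopez-Abad, Mbombo and Todorcevic \cite[Section 6]{flmt} had noted that their uniqueness argument for homogeneous Banach spaces does not pass directly to lattices; our examples show that the statement itself fails.

The plan of iterating a functorial one-step extension is due to Kat\v etov and Uspenskij \cite{usp90}. It underlies \cite{by} and is studied abstractly in \cite{km}. Our one-step extension is different: it is a lattice of sections over the dual cone, and this is what allows all positive operators. Its fibers come from the $L_1$-spaces of positive functionals, which are also the main tool of \cite{llot} and of the amalgamation theorem of Avil\'es and Tradacete \cite{at}. The examples in Theorem \ref{t:many} adapt the HNN construction of group theory.

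\section{Preliminaries}

A \emph{lattice} is a real Banach lattice, and sublattices are closed. Our general references are \cite{lt,mn}. We mostly keep the terminology of \cite{tursi}. A \emph{$C$-embedding} is a lattice homomorphism $f$ with $C^{-1}\|x\|\le\|fx\|\le C\|x\|$, an \emph{embedding} is a $1$-embedding, and an \emph{isometry} is a surjective embedding. The group $\Aut(X)$ of isometries of $X$ carries the strong operator topology.

We write $K_X$ for the positive part of the unit ball of $X^*$, with the weak$^*$ topology. A positive functional on a sublattice has a positive extension of the same norm. For $\mu\in X^*_+$, the Hausdorff completion of $X$ under $x\mapsto\mu(|x|)$ is an AL-space $L_1(X,\mu)$. An element $u\ge0$ is \emph{quasi-interior} if the ideal it generates is dense. Separable lattices have such elements. Every principal ideal is isomorphic, as a vector lattice, to some $C(L)$ with $L$ compact. Continuous positively homogeneous functions act on lattices by Krivine's calculus \cite[1.d]{lt}, and this action commutes with lattice homomorphisms.

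A lattice $Y$ is \emph{approximately ultra-homogeneous over $A$} if for all embeddings $f,g:A\to Y$, the map $g$ is a pointwise limit of maps $\phi f$ with $\phi\in\Aut(Y)$. We shorten this to \emph{homogeneous over $A$}. If $A$ is finite dimensional, the limit is a norm limit. We say that $Y$ is of \emph{approximately universal disposition} if for all finite dimensional lattices $E\subseteq F$, every embedding $f:E\to Y$ and every $\eps>0$, there is a $(1+\eps)$-embedding $h:F\to Y$ with $\|h|_E-f\|<\eps$. This holds, even with $h$ an embedding, if $Y$ contains all finite dimensional lattices and is homogeneous over them.

A lattice $Y$ is \emph{finitely branchable} if it is the closure of an increasing union of finite dimensional sublattices. Equivalently \cite[Section 2]{tursi}, there are finite disjoint sets $D_n\subseteq Y_+$, all with the same sum, such that each member of $D_n$ is a sum of members of $D_{n+1}$ and $\bigcup_n\spn D_n$ is dense. In that case each $d\in D_n$ generates a projection band, and the band projections $P_d$, $d\in D_n$, add up to the identity.

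We use the following known results. Numbers in \cite{tursi} refer to its arXiv version of August 2020.

\begin{theorem}\label{t:known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite{llot} Every separable lattice embeds in $\mathcal U=C(\Delta,L_1[0,1])$, where $\Delta$ is the Cantor set. This lattice is the closure of an increasing union of copies of $\ell_\infty^{2^n}(\ell_1^{2^n})$.
\item[(b)] \cite[Theorem 3.10]{tursi}, \cite{at} Two separable lattices with a common sublattice $E$ embed in a separable lattice by maps that agree on $E$.
\item[(c)] \cite[Theorems 4.1 and 4.3]{tursi} The separable lattice $\BL$ contains every separable lattice, is homogeneous over each of them, and is finitely branchable.
\item[(d)] \cite[Theorem 5.4]{tursi} A finitely branchable lattice of approximately universal disposition is isometric to $\BL$.
\item[(e)] \cite[Theorem 3.13]{tursi} A $C$-embedding becomes an embedding after a suitable $C$-equivalent lattice renorming of its target.
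\end{enumerate}
\end{theorem}

We also need the perturbation device of \cite[Lemma 3.8]{tursi}. Let $E$ be finite dimensional with normalized atoms $e_1,\dots,e_m$. For positive elements $v_1,\dots,v_m$ of any vector lattice, the formula
\begin{equation}\label{e:perturb}
f'(e_j)=\Big(v_j-\sum_{k\ne j}v_k\Big)^+
\end{equation}
gives disjoint elements, and so defines a lattice homomorphism $f'$ on $E$. If $f:E\to Y$ is a lattice homomorphism and $v_j\in Y_+$ satisfy $\|v_j-f(e_j)\|\le\eta$, then $\|f'-f\|\le m^2\eta$. In particular, $f$ can be approximated by homomorphisms that factor through any vector lattice mapped homomorphically onto a dense subset of $Y$.

\begin{lemma}\label{l:local}
Let $Y$ be separable. If every finite subset of $Y$ lies arbitrarily close to finite dimensional sublattices, then $Y$ is finitely branchable.
\end{lemma}

\begin{proof}
Let $(y_n)$ be a sequence all of whose tails are dense. Using \eqref{e:perturb}, choose inductively finite dimensional sublattices $E_n$ within $2^{-n}$ of $y_n$, and lattice homomorphisms $j_n:E_n\to E_{n+1}$ with $\|j_nx-x\|\le2^{-n}\|x\|$. Then $J_n=\lim_m j_m\cdots j_n$ is a lattice homomorphism $E_n\to Y$ with $\|J_nx-x\|\le6\cdot2^{-n}\|x\|$, and $J_n=J_{n+1}j_n$. So the sublattices $J_n(E_n)$ increase and have dense union.
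\end{proof}

The rest of the paper is arranged as follows. Section \ref{s:functor} constructs $\BL(X)$ and proves the main theorem. Section \ref{s:copies} treats arbitrary copies and arbitrary operators. Section \ref{s:unique} contains the two results on uniqueness, and does not depend on Sections \ref{s:functor} and \ref{s:copies}.

\section{Exact homogeneity and the extension of positive operators}\label{s:functor}

This section is devoted to the following theorem.

\begin{theorem}\label{t:functor}
One can assign to each non-zero separable lattice $X$ a lattice $\BL(X)\supseteq X$ isometric to $\BL$, and to each positive operator $T:X\to Y$ between such lattices a positive operator $\widetilde T:\BL(X)\to\BL(Y)$, in such a way that:
\begin{enumerate}
\item $\widetilde T$ extends $T$, and $\|\widetilde T\|=\|T\|$;
\item identities go to identities, and $\widetilde{ST}=\widetilde S\,\widetilde T$;
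\item if $T$ is a lattice homomorphism, or a $C$-embedding, then so is $\widetilde T$;
\item if $T_n\to T$ strongly, then $\widetilde T_n\to\widetilde T$ strongly.
\end{enumerate}
\end{theorem}

Let $\mathcal G(X)$ be the set of restrictions to $X$ of isometries $\BL(X)\to\BL$.

\begin{corollary}\label{c:exact}
Let $X$ and $Y$ be non-zero separable lattices.
\begin{enumerate}
\item Every embedding $X\to\BL$ is a pointwise limit of members of $\mathcal G(X)$.
\item If $f\in\mathcal G(X)$, $g\in\mathcal G(Y)$ and $T:X\to Y$ is an isometry, then $\phi f=gT$ for some $\phi\in\Aut(\BL)$.
\item Every Polish group is topologically isomorphic to a subgroup of $\Aut(\BL)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $\mathcal G(X)$ is invariant under $\Aut(\BL)$, so (1) follows from Theorem \ref{t:known}(c). For (2), note that $\widetilde T$ is an embedding with inverse $\widetilde{T^{-1}}$. The map $T\mapsto\widetilde T$ is a continuous homomorphism $\Aut(X)\to\Aut(\BL(X))$, and its inverse, restriction to $X$, is also continuous. For $X=C([0,1]^\N)$, the group $\Aut(X)$ contains the homeomorphism group of the Hilbert cube, which contains every Polish group \cite{usp86}.
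\end{proof}

\subsection{A lattice of sections}
Let $X$ be separable, and let $V(X)$ be the Bochner space $L_1([0,1]^2;X)$. It contains $X$ as the constant functions. For $\mu\in X^*_+$ put
\[
\|\xi\|_\mu=\mu\Big(\int|\xi|\Big),\qquad \xi\in V(X).
\]
This is a weak$^*$ continuous function of $\mu$, bounded by $\|\mu\|\|\xi\|$. Let $H_\mu$ be the Hausdorff completion of $V(X)$ under $\|\cdot\|_\mu$. We denote an element of $V(X)$ and its image in $H_\mu$ by the same letter. For $t>0$, the vector lattices $H_{t\mu}$ and $H_\mu$ coincide, and their norms differ by the factor $t$.

Let $\cE(X)$ be the set of maps $s$ on $X^*_+$, with $s(\mu)\in H_\mu$, such that:
\begin{enumerate}
\item[(S1)] $s(t\mu)=s(\mu)$ for all $t>0$;
\item[(S2)] for each $\mu_0\in K_X$ and $\eps>0$, there is $\xi\in V(X)$ with $\|s(\mu)-\xi\|_\mu<\eps$ for all $\mu$ in a neighborhood of $\mu_0$ in $K_X$.
\end{enumerate}
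By (S1), condition (S2) also holds on each multiple $cK_X$. By (S2), the function $\mu\mapsto\|s(\mu)\|_\mu$ is continuous on $K_X$. Let $\|s\|$ be its maximum, so that $\|s(\mu)\|_\mu\le\|s\|\|\mu\|$ on $X^*_+$. Both conditions are stable under pointwise vector lattice operations and under uniform limits on $K_X$. Hence $\cE(X)$ is a Banach lattice, and the constant maps embed $X$ in it.

A partition of unity shows that each $s\in\cE(X)$ is a uniform limit on $K_X$ of maps $\mu\mapsto\xi(\mu)$ with $\xi\in C(K_X;V(X))$. Since $K_X$ is compact and metrizable, $\cE(X)$ is separable.

A positive operator $T:X\to Y$ acts pointwise on $V(X)$. As $|T\xi|\le T|\xi|$, we have $\|T\xi\|_\nu\le\|\xi\|_{T^*\nu}$ for $\nu\in Y^*_+$. So $T$ induces positive contractions $T_\nu:H_{T^*\nu}\to H_\nu$, and these are embeddings when $T$ is a lattice homomorphism. Define
\[
(\cE(T)s)(\nu)=T_\nu\, s(T^*\nu).
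\]

\begin{lemma}\label{l:sections}
$\cE(T)$ is a positive operator $\cE(X)\to\cE(Y)$, and the assignment $T\mapsto\cE(T)$ has properties (1)--(4) of Theorem \ref{t:functor}.
\end{lemma}

\begin{proof}
The map $\cE(T)s$ satisfies (S1). It satisfies (S2) because $T^*:K_Y\to\|T\|K_X$ is continuous and
\begin{equation}\label{e:local}
\|(\cE(T)s)(\nu)-T\xi\|_\nu\le\|s(T^*\nu)-\xi\|_{T^*\nu}.
\end{equation}
Taking $\xi=0$ gives $\|\cE(T)\|\le\|T\|$. Positivity, the extension property and (2) are immediate, and (1) follows.

If $T$ is a lattice homomorphism, so is each $T_\nu$, and hence so is $\cE(T)$. If $T$ is a $C$-embedding, every $\mu\in K_X$ equals $T^*\nu$ for some $\nu\in CK_Y$. Then $\|s(\mu)\|_\mu=\|(\cE(T)s)(\nu)\|_\nu\le C\|\cE(T)s\|$. This proves (3).

Finally let $T_n\to T$ strongly, and put $c=\sup_n\|T_n\|<\infty$. If (4) fails for $s$, then after passing to a subsequence there are $\eps>0$ and $\nu_n\to\nu$ in $K_Y$ with
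\[
\|(\cE(T_n)s-\cE(T)s)(\nu_n)\|_{\nu_n}\ge3\eps.
\]
Both $T_n^*\nu_n$ and $T^*\nu_n$ tend to $T^*\nu$ in $cK_X$. Choose $\xi$ as in (S2) at this point of $cK_X$. By \eqref{e:local}, the left side is eventually at most $2\eps+\|T_n\xi-T\xi\|$. The last term tends to $0$ by dominated convergence, a contradiction.
\end{proof}

\subsection{The extension property}
We first recall a standard fact on randomization.

\begin{lemma}\label{l:random}
Let $M$ be a sublattice of a separable AL-space, and let $L'$ be the band generated by $M$. There is an embedding $L'\to L_1([0,1];M)$ that sends each $m\in M$ to the constant function $m$.
\end{lemma}

\begin{proof}
Assume $M\neq0$. By Kakutani's theorem we can write $L'=L_1(\Lambda,\Sigma,\mathbb P)$ and $M=L_1(\Lambda,\Sigma_0,\mathbb P)$, with $\mathbb P$ a probability and $\Sigma_0\subseteq\Sigma$. By separability, $\Sigma$ is generated modulo null sets by one random variable $\zeta$. Let $\zeta'(\lambda,\cdot)$ be the quantile function of the conditional distribution of $\zeta$ given $\Sigma_0$. For each $m\in M$, the pair $(m,\zeta')$ on $\Lambda\times[0,1]$ has the same distribution as $(m,\zeta)$. So $\varphi(\zeta)\mapsto\varphi(\zeta')$, for Borel $\varphi$, is the required embedding.
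\end{proof}

We identify $X$ with the coordinate of index $0$ in $c_0(X)$, so that $X\subseteq\cE(c_0(X))$. The next lemma is the heart of the construction.

\begin{lemma}\label{l:key}
Let $X$ and $F$ be non-zero sublattices of a separable lattice $Z$, with $F$ finite dimensional. Let $x_i\in X$ and $b_i\in F$ satisfy $\|x_i-b_i\|<\eps$ for $i\le n$. Then for each $C>1$ there is a $C$-embedding $h:F\to\cE(c_0(X))$ with $\|h(b_i)-x_i\|\le\eps$ for $i\le n$.
\end{lemma}

\begin{proof}
Put $W=c_0(X)$, and write $\mu=(\mu^0,\mu^1,\dots)$ for $\mu\in W^*=\ell_1(X^*)$. We view $L_1([0,1];W)$ as the functions in $V(W)$ that depend only on the first variable. Call a lattice homomorphism $k:F\to L_1([0,1];W)$ \emph{admissible} at $\mu\in W^*_+\setminus\{0\}$ if
\[
\max_{\|b\|\le1}\|k(b)\|_\mu<C\|\mu\|\qquad\text{and}\qquad\max_{i\le n}\|k(b_i)-x_i\|_\mu<\eps\|\mu\|.
\]
The left sides are weak$^*$ continuous in $\mu$, and the norm is weak$^*$ lower semicontinuous. So the set of points where $k$ is admissible is a weak$^*$ open cone in $W^*_+\setminus\{0\}$.

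\emph{Step 1: a single fiber.} Let $\mu\in W^*_+$ have norm one, and let $\beta\in K_Z$ be any extension of $\mu^0$. Then $M=L_1(X,\mu^0)$ is a sublattice of both $L_1(Z,\beta)$ and $L_1(W,\mu)$. Write $L_1(Z,\beta)=L'\oplus_1L''$, where $L'$ is the band generated by $M$. We define a contractive lattice homomorphism
\[
J:L_1(Z,\beta)\to L_1([0,1];L_1(W,\mu))
\]
with $Jx=x$ for $x\in X$. On $L'$ we use Lemma \ref{l:random}. If $\mu^l=0$ for all $l\ge1$, we let $J$ vanish on $L''$. Otherwise some $w\in W_+$ is disjoint from $X$ and has $\mu(w)>0$. We then embed the separable AL-space $L''$ in $L_1([0,1];\R w)$, and in this case $J$ is an embedding.

We have $\|Jb\|_\mu\le\|b\|$ for $b\in F$, and $\|Jb_i-x_i\|_\mu\le\|b_i-x_i\|<\eps$. By \eqref{e:perturb}, the map $F\ni b\mapsto Jb$ can be approximated for $\|\cdot\|_\mu$ by lattice homomorphisms $k:F\to L_1([0,1];W)$. A close enough $k$ is admissible at $\mu$. If $J$ is an embedding, we can also make $\|k(b)\|_\mu$ as close to $\beta(|b|)$ as we wish, uniformly for $\|b\|\le 1$.

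\emph{Step 2: fibers that norm $F$.} By compactness there are $\beta_1,\dots,\beta_m\in Z^*_+$ of norm less than one such that $\max_l\beta_l(|b|)>C^{-1}$ on the unit sphere of $F$. For $1\le l\le m$, choose $\mu_l\in W^*_+$ of norm one with $\mu_l^0=\beta_l|_X$, with $\mu_l^l\ne0$, and with all other coordinates zero. No two of the $\mu_l$ are proportional. Step 1 gives $k_l$, admissible at $\mu_l$, such that
\begin{equation}\label{e:norming}
\max_{l\le m}\|k_l(b)\|_{\mu_l}\ge C^{-1}\|b\|,\qquad b\in F.
\end{equation}

\emph{Step 3: a partition of unity.} Fix a quasi-interior point $e$ of $W$ that dominates all $|x_i|$. Put
\[
\Theta=\{\mu\in W^*_+:\mu(e)=1\},\qquad\Theta_0=\{\mu\in\Theta:\|\mu\|\le1/\eps\}.
\]
In the weak$^*$ topology, $\Theta$ is completely regular and $\Theta_0$ is compact. The map $\mu\mapsto\mu/\mu(e)$ is continuous from $W^*_+\setminus\{0\}$ to $\Theta$, and we use it to extend functions from $\Theta$ to this cone.

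By Step 1, some homomorphism is admissible at each point of $\Theta_0$. By compactness we can enlarge the list $k_1,\dots,k_m$ to $k_1,\dots,k_N$ and find continuous $\psi_j:\Theta\to[0,1]$ with these properties: $\psi_j$ vanishes where $k_j$ is not admissible; at each point of $\Theta_0$ some $\psi_j$ equals $1$; and $\psi_l(\mu_{l'})=\delta_{ll'}$ for $l,l'\le m$. Put $\varphi_j=\psi_j\prod_{j'<j}(1-\psi_{j'})$. Then $\sum_j\varphi_j\le1$, with equality on $\Theta_0$, and $\varphi_l(\mu_l)=1$ for $l\le m$.

\emph{Step 4: gluing.} For $\mu\ne0$, let $I_1(\mu),\dots,I_N(\mu)$ be consecutive subintervals of $[0,1]$, starting at $0$, of lengths $\varphi_1(\mu),\dots,\varphi_N(\mu)$. Let $h(b)(\mu)\in H_\mu$ be the class of the function
\[
(r,r')\mapsto\sum_{j=1}^N\mathbf 1_{I_j(\mu)}(r')\,k_j(b)(r),
\]
and put $h(b)(0)=0$. Condition (S1) holds. As an element of $V(W)$, the displayed function depends continuously on $\mu\neq0$, which gives (S2) away from $0$. At $0$ we can take $\xi=0$, because $\|h(b)(\mu)\|_\mu\le\sum_j\|k_j(b)\|_\mu\to0$ as $\mu\to0$. So $h$ maps $F$ into $\cE(W)$. It is a lattice homomorphism, since the intervals are disjoint.

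For $\mu\ne0$ we have
\begin{align*}
\|h(b)(\mu)\|_\mu&=\sum_j\varphi_j(\mu)\|k_j(b)\|_\mu,\\
\|h(b_i)(\mu)-x_i\|_\mu&=\sum_j\varphi_j(\mu)\|k_j(b_i)-x_i\|_\mu+\Big(1-\sum_j\varphi_j(\mu)\Big)\mu(|x_i|).
\end{align*}
By admissibility and \eqref{e:norming}, the first line shows that $h$ is a $C$-embedding. The last term of the second line is non-zero only if $\mu/\mu(e)\notin\Theta_0$, and then $\mu(|x_i|)\le\mu(e)<\eps\|\mu\|$. So the second line is at most $\eps\|\mu\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:functor}]
Put $X_0=X$ and $X_{n+1}=\cE(c_0(X_n))\supseteq X_n$, and let $\BL(X)$ be the completion of $\bigcup_nX_n$. It is separable. Given $T$, put $T^{(0)}=T$, and let $T^{(n+1)}$ be obtained by applying $\cE$ to the diagonal action of $T^{(n)}$ on $c_0(X_n)$. Passing to the diagonal action has properties (1)--(4), and so does $\cE$, by Lemma \ref{l:sections}. Thus the operators $T^{(n)}$ extend one another and all have norm $\|T\|$. They define $\widetilde T$, and (1)--(4) hold by density.

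It remains to identify $\BL(X)$. Let $x_1,\dots,x_r\in X_n$ and $\eps>0$. Embed $X_n$ in $Z=\mathcal U$, and choose a finite dimensional sublattice $F\subseteq\mathcal U$ at distance less than $\eps$ from each $x_i$. Lemma \ref{l:key} gives a finite dimensional sublattice $h(F)\subseteq X_{n+1}$ within $\eps$ of each $x_i$. By Lemma \ref{l:local}, $\BL(X)$ is finitely branchable.

Next let $E\subseteq F$ be finite dimensional, and let $f:E\to\BL(X)$ be an embedding. By Theorem \ref{t:known}(b), we may regard $\BL(X)$ and $F$ as sublattices of a separable $Z$ in which $f$ is the identity. Approximate the atoms $b_i$ of $E$ to within $\eps$ by elements $x_i$ of some $X_n$. Lemma \ref{l:key} gives a $(1+\eps)$-embedding $h:F\to X_{n+1}$ with $\|h(b_i)-f(b_i)\|\le2\eps$. So $\BL(X)$ is of approximately universal disposition, and Theorem \ref{t:known}(d) applies.
\end{proof}

\section{Arbitrary copies and arbitrary operators}\label{s:copies}

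Theorem \ref{t:functor} concerns chosen copies of $X$. The next result shows what is true of all copies. Some condition on the ranges is needed in (3), because lattice isomorphisms preserve quasi-interior points.

\begin{theorem}\label{t:allcopies}
For a non-zero separable lattice $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is finite dimensional.
\item For all embeddings $f,g:X\to\BL$ and all $\eps>0$, there is $\phi\in\Aut(\BL)$ with $\|\phi f-g\|<\eps$.
\item For all embeddings $f,g:X\to\BL$ whose ranges contain quasi-interior points of $\BL$, and all $C>1$, there is a surjective $C$-embedding $T:\BL\to\BL$ with $Tf=g$.
\end{enumerate}
\end{theorem}

Fix sets $D_n\subseteq\BL$ and projections $P_d$ as in Section 2. A sublattice of a finite dimensional lattice $F$ is \emph{full} if it generates $F$ as an ideal. Part (b) below is Gurarij's original extension property, for full inclusions.

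\begin{lemma}\label{l:exact}
\leavevmode
\begin{enumerate}
\item[(a)] For $u\in\BL_+$, the sublattices $\spn\{P_du:d\in D_n\}$ increase, and their union is dense in the closed ideal generated by $u$.
\item[(b)] If $E$ is full in $F$ and $C'>C$, every $C$-embedding $f:E\to\BL$ extends to a $C'$-embedding of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Only density needs proof. Given $0\le y\le u$, choose $0\le y'\le u'$ in some $\spn D_n$, close to $y$ and $u$. Then $y'=\sum_d\lambda_dP_du'$ with $0\le\lambda_d\le1$, and $\|\sum_d\lambda_dP_du-y'\|\le\|u-u'\|$.

(b) By Theorem \ref{t:known}(e), applied to $f^{-1}:f(E)\to F$, we may assume that $C=1$. Scale the atoms $b_j$ of $F$ so that the atoms of $E$ are $e_k=\sum_{j\in J_k}b_j$. Since $E$ is full, the sets $J_k$ partition the indices $j$. By Theorem \ref{t:known}(c) and \eqref{e:perturb}, there is a lattice homomorphism $h$ from $F$ into some $\spn D_n$ which is as close as we wish to an embedding, and whose restriction to $E$ is as close as we wish to $f$.

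For each $k$, group the projections $P_d$, $d\in D_n$, into disjoint band projections $Q_j$, $j\in J_k$, with $\sum_{j\in J_k}Q_j=I$ and $Q_jh(b_j)=h(b_j)$. Put $g(b_j)=Q_jf(e_k)$ for $j\in J_k$. These elements are disjoint, so $g$ is a lattice homomorphism, and it extends $f$. Finally $g(b_j)-h(b_j)=Q_j(f(e_k)-h(e_k))$, so $g$ is as close to an embedding as we wish.
\end{proof}

The following extends \cite[Theorem 5.5]{tursi}, which treats projection bands.

\begin{corollary}\label{c:ideals}
Every non-zero closed ideal $J$ of $\BL$ is isometric to $\BL$.
\end{corollary}

\begin{proof}
The ideal $J$ is generated by one element, so it is finitely branchable by Lemma \ref{l:exact}(a). Let $E\subseteq F$ be finite dimensional, and let $f:E\to J$ be an embedding. We may assume $E\ne0$, for otherwise we replace the pair by $\R\subseteq\R\oplus_\infty F$. Let $w$ be the sum of the normalized atoms of $F$ that are disjoint from $E$. Let $\kappa:E\to F$ add $\eta w$ to one atom of $E$ and fix the others. Then $\kappa(E)$ is full in $F$. For small $\eta>0$, Lemma \ref{l:exact}(b) extends $f\kappa^{-1}$ to a $(1+\eps)$-embedding $g:F\to\BL$, and $\|g|_E-f\|=\|g|_E-g\kappa\|<\eps$. By fullness, $g(F)\subseteq J$. Now apply Theorem \ref{t:known}(d).
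\end{proof}

\begin{proof}[Proof of Theorem \ref{t:allcopies}]
The implication (1)$\Rightarrow$(2) is part of Theorem \ref{t:known}(c).

For (1)$\Rightarrow$(3), call a finite dimensional sublattice $E\subseteq\BL$ \emph{large} if it contains a quasi-interior point. If $E$ is large, with atoms $e_k$, then $E$ is full in each of the sublattices $\spn\{P_de_k:d\in D_n,\ k\le\dim E\}$. By Lemma \ref{l:exact}(a), these increase and have dense union. So by Lemma \ref{l:exact}(b), a $C_1$-embedding with large domain and range extends, for any $C_2>C_1$, to a $C_2$-embedding with large domain and range, whose domain is as close as we wish to a given finite set. Start from $gf^{-1}$, and apply this alternately to the current map and to its inverse, with constants increasing to $C$. The union of the resulting maps has dense domain and dense range, and extends to the required $T$.

Suppose now that $X$ is infinite dimensional. Choose disjoint normalized $x_0,x_1,\ldots\in X_+$, and $\mu_n\in K_X$ with $\mu_n(x_m)=\delta_{nm}$. Embed $X$ diagonally in
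\[
X\oplus_\infty\Big(\bigoplus_{n\ge1}L_1\big(X,\tfrac12(\mu_0+\mu_n)\big)\Big)_{\infty}.
\]
For $S\subseteq\{1,2,\dots\}$, let $y_S$ have coordinate $2x_0$ at each $n\in S$, and all other coordinates zero. Then $0\le y_S\le2x_0$, and for $n\ge1$,
\[
\|y_S+x_n\|=\tfrac32\quad(n\in S),\qquad\|y_S+x_n\|=1\quad(n\notin S).
\]
Embed the sublattice generated by $X$ and $y_S$ in $\BL$, and pass to the closed ideal generated by $X$, which contains $y_S$. By Corollary \ref{c:ideals}, we obtain an embedding of this sublattice in $\BL$ whose restriction $f_S$ to $X$ has a quasi-interior point of $\BL$ in its range.

Fix any embedding $g:X\to\BL$. Call $S$ \emph{coded} if some $y\in\BL$ satisfies $\|y+gx_n\|>4/3$ for $n\in S$ and $\|y+gx_n\|<7/6$ for all other $n\ge1$. Witnesses for different sets are at least $1/6$ apart, so only countably many sets are coded. If $\|\phi f_S-g\|<1/6$ for some $\phi\in\Aut(\BL)$, then the image of $y_S$ under $\phi$ shows that $S$ is coded. The same holds if $Tf_S=g$ for some $C$-embedding $T$ with $C<9/8$. Taking $g=f_\emptyset$ and a set $S$ that is not coded, we see that (2) and (3) both fail.
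\end{proof}

In particular, when $X$ is infinite dimensional, the pointwise limits in Corollary \ref{c:exact}(1) cannot be replaced by norm limits. Positivity cannot be dropped from Theorem \ref{t:functor} either.

\begin{proposition}\label{p:positive}
Let $R:\ell_2\to L_1[0,1]$ send the unit vectors $e_i$ to the Rademacher functions. For any embeddings $f:\ell_2\to\BL$ and $g:L_1[0,1]\to\BL$, there is no bounded operator $U$ on $\BL$ with $Uf=gR$.
\end{proposition}

\begin{proof}
Suppose that $U$ exists. Extend the integral on $g(L_1[0,1])$ to $\beta\in K_{\BL}$, and compose $U$ with the canonical map into $L_1(\BL,\beta)$. The resulting operator $U_1$ has $\|U_1f(e_i)\|=1$ for all $i$.

Fix $n\ge2$ and put $\tau=n^{-1/4}$. Let $F$ have atoms $a_1,\dots,a_n,b_1,\dots,b_n$ and norm
\[
\Big\|\sum_i(s_ia_i+t_ib_i)\Big\|=\sup\Big\{\sum_{w_i>\tau}w_i|s_i|+\sum_{w_i\le\tau}w_i|t_i|:\ w\in\R^n_+,\ \|w\|_2\le1\Big\}.
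\]
The vectors $a_i+b_i$ form the unit vector basis of $\ell_2^n$. Also $\|b_i\|\le\tau$ and $\|\sum_i\pm a_i\|\le1/\tau$. Choose an embedding $h:F\to\BL$ with $\|h(a_i+b_i)-f(e_i)\|\le\tau$ for all $i\le n$. Then $\|U_1h(a_i)\|\ge1-2\tau\|U\|$. Since AL-spaces have cotype $2$ with constant $\sqrt2$,
\[
\sqrt n\,(1-2\tau\|U\|)\le\sqrt2\,\|U\|\,n^{1/4}.
\]
This is false for large $n$.
\end{proof}

\section{Approximately universal disposition and the uniqueness of $\BL$}\label{s:unique}

Every finite dimensional lattice has two generators: if its atoms are $e_k$, take $\sum_ke_k$ and $\sum_kke_k$. We show that homogeneity over all lattices with two generators determines $\BL$, and that homogeneity over the finite dimensional ones does not.

\subsection{Two generators suffice}

\begin{theorem}\label{t:two}
Let $Y$ be a separable lattice in which every $\ell_\infty^n(\ell_1^n)$ embeds. If $Y$ is homogeneous over all lattices with two generators, then $Y$ is isometric to $\BL$.
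\end{theorem}

\begin{proof}
Write $\mathcal U=\overline{\bigcup_nU_n}$ as in Theorem \ref{t:known}(a). By homogeneity, there are embeddings $g_n:U_n\to Y$ with $\|g_{n+1}|_{U_n}-g_n\|<2^{-n}$. Their limit embeds $\mathcal U$ in $Y$. So $Y$ contains every separable lattice, and is of approximately universal disposition. Moreover, automorphisms move any pair in $Y$ arbitrarily close to this copy of $\mathcal U$. Hence every pair lies arbitrarily close to finite dimensional sublattices. By Lemma \ref{l:local} and Theorem \ref{t:known}(d), it is enough to prove the same for finite sets.

First, if $0\le x\le e$, the sublattices that approximate $x$ and $e$ can be chosen inside the ideal generated by $e$. Indeed, take approximations $e'=\sum_jp_j$ and $x'=\sum_j\lambda_jp_j$, where the $p_j$ are disjoint and positive and $0\le\lambda_j\le1$. Since $\sum_j(p_j-p_j\wedge e)=e'-e'\wedge e\le|e'-e|$, we can replace each $p_j$ by $p_j\wedge e$.

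Now let $x_1,\dots,x_n\in[0,u]$ and $\eps>0$. By induction, suppose that $u,x_1,\dots,x_{n-1}$ are at distance less than $\eps$ from a finite dimensional sublattice with atoms $e_k$. Choose $u'=\sum_kc_ke_k\ge0$ with $\|u-u'\|<\eps$. Then $x_n$ is at distance less than $\eps$ from $x_n\wedge u'=\sum_kx_n\wedge c_ke_k$. Approximate each pair $x_n\wedge c_ke_k\le(c_k+1)e_k$ by a finite dimensional sublattice of the ideal generated by $e_k$. These sublattices are mutually disjoint, so their sum is a sublattice. If the approximations are close enough, this sum is at distance less than $\eps$ from each of $u,x_1,\dots,x_n$. This suffices, since every finite set lies in the span of finitely many positive elements.
\end{proof}

\subsection{Finite dimensional lattices do not suffice}

\begin{theorem}\label{t:many}
There are continuum many separable lattices $Y$, no two of them lattice isomorphic, with the following properties:
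\begin{enumerate}
\item $Y$ contains every separable lattice.
\item If $E$ is finite dimensional, $\delta\ge0$, and $f,g:E\to Y$ are $(1+\delta)$-embeddings, then $\inf_{\phi\in\Aut(Y)}\|\phi f-g\|\le2\delta$.
\item $Y$ is not lattice isomorphic to a finitely branchable lattice.
\end{enumerate}
In particular, each $Y$ is homogeneous over all finite dimensional lattices and is of approximately universal disposition, but is not isometric to $\BL$.
\end{theorem}

The lattices will be distinguished by the existence of approximate roots. Let $Y_\C=Y\times Y$ be the complexification of $Y$, normed by $\|z\|=\||z|\|$. For a prime $p$, define $\rho_p:\C\to\C$ by $\rho_p(re^{it})=re^{ipt}$. This map is Lipschitz and positively homogeneous, so it acts continuously on $Y_\C$. Put
\[
d_p^Y(z)=\inf_{w\in Y_\C}\|z-\rho_p(w)\|,\qquad z\in Y_\C.
\]
The function $d_p^Y$ is $1$-Lipschitz. It vanishes identically if $Y$ is finite dimensional, and hence also if $Y$ is finitely branchable. A lattice homomorphism $T:X\to Y$ satisfies
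\begin{equation}\label{e:monotone}
d_p^Y(Tz)\le\|T\|\,d_p^X(z).
\end{equation}
Call an embedding \emph{pure} if it preserves every $d_p$. Compositions of pure embeddings are pure. Each term of a chain of pure inclusions is pure in the completed union. By \eqref{e:monotone}, if $S$ and $T$ are contractive lattice homomorphisms and $ST$ is a pure embedding, then so is $T$.

The main point is that amalgamation over a finite dimensional lattice creates no roots. The norm below is the one used for finite dimensional amalgams in \cite[Theorem 3.5]{tursi}.

\begin{lemma}\label{l:pure}
Let $X$ and $B$ be separable lattices with a common finite dimensional sublattice $E$. There are a separable lattice $Z$ and pure embeddings of $X$ and $B$ in $Z$ that agree on $E$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_m$ be the normalized atoms of $E$. Choose dense principal ideals $X_0\subseteq X$ and $B_0\subseteq B$ containing $E$, and identify them, as vector lattices, with $C(L_X)$ and $C(L_B)$. Let $\Lambda$ be the set of pairs $(\alpha,\beta)$ of real valued lattice homomorphisms on $X_0$ and $B_0$, possibly zero, that agree on $E$. For $x\in X_0$ and $b\in B_0$, define functions on $\Lambda$ by $\hat x(\alpha,\beta)=\alpha(x)$ and $\hat b(\alpha,\beta)=\beta(b)$.

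Let $\mathcal V$ be the vector lattice of functions $t(\hat x_1,\dots,\hat x_k,\hat b_1,\dots,\hat b_l)$, with $t$ continuous and positively homogeneous. Let $Z$ be its Hausdorff completion under the lattice seminorm
\[
N(v)=\inf\{\|x\|+\|b\|:\ x\in(X_0)_+,\ b\in(B_0)_+,\ |v|\le\hat x+\hat b\}.
\]
The maps $x\mapsto\hat x$ and $b\mapsto\hat b$ extend to contractive lattice homomorphisms of $X$ and $B$ into $Z$, which agree on $E$. Each $t$ is a uniform limit of lattice-linear expressions on the unit sphere of its domain. Hence $Z$ is generated by the images of $X$ and $B$, and the map $\mathcal V\to Z$ commutes with every $t$. In particular, $Z$ is separable.

We claim that for each $v\in\mathcal V$ and $\eta>0$ there is a lattice homomorphism $R:\mathcal V\to X_0$, commuting with every $t$, such that $R\hat x=x$ for all $x\in X_0$ and $\|Rv\|\le N(v)+2\eta$.

Choose positive $x$ and $b$ with $|v|\le\hat x+\hat b$ and $\|x\|+\|b\|\le N(v)+\eta$. Let $c_k$ be the infimum of $b/e_k$ on the set $\{e_k>0\}\subseteq L_B$. Then $\sum_kc_ke_k\le b$. Choose $\omega_k$ in that set with $b(\omega_k)/e_k(\omega_k)<c_k+\eta/m$, and put
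\[
r(y)=\sum_{k=1}^m\frac{y(\omega_k)}{e_k(\omega_k)}\,e_k,\qquad y\in B_0.
\]
Then $r:B_0\to E$ is a lattice homomorphism, it is the identity on $E$, and $\|r(b)\|\le\|b\|+\eta$. For $\omega\in L_X$, the pair $(\delta_\omega,\delta_\omega\circ r)$ lies in $\Lambda$. Put $(Rv')(\omega)=v'(\delta_\omega,\delta_\omega\circ r)$ for $v'\in\mathcal V$. This map commutes with every $t$. It sends $\hat x'$ to $x'$ for $x'\in X_0$, and $\hat y$ to $r(y)$ for $y\in B_0$, so its values lie in $X_0$. Finally $|Rv|\le x+r(b)$, which proves the claim.

Taking $v=\hat x$ gives $N(\hat x)=\|x\|$. For $z\in(X_0)_\C$ and $w\in\mathcal V\times\mathcal V$, taking $v=|\hat z-\rho_p(w)|$ gives
\[
d_p^X(z)\le\|z-\rho_p(Rw)\|\le N(|\hat z-\rho_p(w)|)+2\eta.
\]
By density and \eqref{e:monotone}, $X\to Z$ is a pure embedding. By symmetry, so is $B\to Z$.
\end{proof}

\begin{lemma}\label{l:hnn}
Let a countable group $G$ act on a separable lattice $X$ by isometries. Let $E\subseteq X$ be a finite dimensional sublattice, and let $\theta:E\to X$ be an embedding. Then $X$ is a pure sublattice of a separable lattice $Y$ on which $H=G*\langle\tau\rangle=G*\mathbb Z$ acts by isometries, extending the action of $G$, with $\tau|_E=\theta$.
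\end{lemma}

\begin{proof}
Call a family $(j_h)_{h\in H}$ of contractive lattice homomorphisms from $X$ into some lattice \emph{compatible} if
\[
j_{hg}=j_h\circ g\quad(g\in G),\qquad j_{h\tau}|_E=j_h\circ\theta.
\]
Each compatible family induces a lattice seminorm on the free vector lattice over $H\times X$. The supremum of these seminorms is finite. Let $Y$ be the corresponding Hausdorff completion. It is generated by a compatible family $(j_h)$, so it is separable. Every compatible family is obtained from this one by composing with a unique contractive lattice homomorphism defined on $Y$. Applying this to the families $(j_{h'h})_h$, we get an action of $H$ on $Y$ by contractions, hence by isometries, with $h'j_h=j_{h'h}$. In particular $gj_1=j_1g$ for $g\in G$, and $\tau j_1|_E=j_1\theta$.

It remains to see that $j_1$ is a pure embedding. For this it suffices to find one compatible family $(j'_h)$ in which $j'_1$ is a pure embedding. The graph with vertex set $H/G$, and one edge from $hG$ to $h\tau G$ for each $h\in H$, is a tree: it is the Bass--Serre tree of $G*\mathbb Z$ \cite{serre}. Enumerate its vertices, starting with $G$, so that each later vertex is adjacent to exactly one earlier vertex. By the first relation, a single $j'_h$ determines the maps for the whole coset $hG$.

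Start with $Z_0=X$ and $j'_1=\mathrm{id}$. Each new vertex brings exactly one relation $j'_{h\tau}|_E=j'_h\theta$, in which one of $j'_h$ and $j'_{h\tau}$ is an embedding into $Z_{n-1}$ that has already been defined. We satisfy this relation by amalgamating $Z_{n-1}$ with a new copy of $X$ over $E$. By Lemma \ref{l:pure}, we can take $Z_{n-1}$ pure in the amalgam $Z_n$. The completion of $\bigcup_nZ_n$ carries the required family.
\end{proof}

\begin{lemma}\label{l:hull}
Every separable lattice $X$ is a pure sublattice of a separable lattice $Y$ with properties (1) and (2) of Theorem \ref{t:many}.
\end{lemma}

\begin{proof}
Put $X_0=X\oplus_\infty\BL$. The coordinate projection shows that $X$ is pure in $X_0$. Let $G_0$ be a countable dense subgroup of $\Aut(\BL)$, acting trivially on $X$. By repeated use of Lemma \ref{l:hnn}, we construct a chain of pure inclusions $X_0\subseteq X_1\subseteq\cdots$ and countable groups $G_0\subseteq G_1\subseteq\cdots$ with compatible actions. Along the way we fix increasing countable dense sets $A_n\subseteq X_n$, closed under the $\Q$-vector lattice operations.

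There are only countably many finite disjoint sets of positive elements in $A=\bigcup_nA_n$. So we can arrange that the span $E$ of each such set is treated at some step, with $\theta$ an embedding of $E$ in $\BL\subseteq X_0$. Let $Y$ be the completion of $\bigcup_nX_n$. Then $X$ is pure in $Y$, property (1) holds, and $G=\bigcup_nG_n$ acts on $Y$ by isometries.

Let $E$ be finite dimensional, and fix an embedding $f_0:E\to\BL$. For (2), it is enough to show that $\inf_{\phi\in G}\|\phi f-f_0\|\le\delta$ for every $(1+\delta)$-embedding $f:E\to Y$. Fix $\delta'>\delta$. By \eqref{e:perturb}, $f$ is a norm limit of $(1+\delta')$-embeddings that send the normalized atoms of $E$ into $A$. An element of $G$ moves the range of any such map into $\BL$. So it suffices to prove the estimate, with $\delta'$ in place of $\delta$, for a $(1+\delta')$-embedding $k:E\to\BL$.

As in \cite[Theorem 3.15]{tursi}, the formulas
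\[
i_1(x)=\Big(x,\frac{kx}{1+\delta'}\Big),\qquad i_2(kx)=\Big(\frac{x}{1+\delta'},kx\Big)
\]
define embeddings of $E$ and $k(E)$ in $F=E\oplus_\infty k(E)$, with $\|i_1-i_2k\|\le\delta'$. Given $\eta>0$, choose an embedding $h:F\to\BL$ with $\|hi_2k-k\|<\eta$. Then choose $\phi\in G_0$ with $\|\phi hi_1-f_0\|<\eta$. We obtain $\|\phi k-f_0\|<\delta'+2\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:many}]
For a lattice $Y$, let $\mathcal I(Y)$ be the family of sets $\Pi$ of primes for which some $z\in Y_\C$ and some rational $c>0$ satisfy
\[
d_p^Y(z)=0\quad(p\in\Pi),\qquad d_q^Y(z)\ge c\quad(q\notin\Pi).
\]
By \eqref{e:monotone}, $\mathcal I(Y)$ is invariant under lattice isomorphisms. For fixed $c$, witnesses for different sets are at least $c$ apart. So $\mathcal I(Y)$ is countable when $Y$ is separable. If $Y$ is finitely branchable, its only member is the set of all primes.

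Given a proper subset $\Pi$ of the primes, consider the solenoid
\[
L_\Pi=\{(\zeta,(\zeta_p)_{p\in\Pi})\in\mathbb T\times\mathbb T^\Pi:\ \zeta_p^p=\zeta\text{ for all }p\in\Pi\},
\]
and let $z\in C(L_\Pi)_\C$ be the coordinate $\zeta$. For $p\in\Pi$ we have $z=\rho_p(\zeta_p)$, so $d_p(z)=0$.

Let $q\notin\Pi$ be prime, and suppose that $\|z-\rho_q(w)\|<1$. By the Stone--Weierstrass theorem, we may assume that $w$ depends only on $\zeta$ and on finitely many coordinates $\zeta_p$. Let $n$ be the product of these primes $p$, and put $\gamma(t)=(e^{it},(e^{it/p})_{p\in\Pi})$ for $0\le t\le2\pi n$. Then $w\circ\gamma$ is a closed curve that avoids $0$. The curves $z\circ\gamma$ and $\rho_q(w\circ\gamma)$ have the same winding number, since their distance is less than $1=|z|$. The first winding number is $n$, and the second is a multiple of $q$. This is impossible, so $d_q(z)\ge1$.

Apply Lemma \ref{l:hull} to $C(L_\Pi)$. We obtain a separable lattice $Y_\Pi$ with properties (1) and (2), and $\Pi\in\mathcal I(Y_\Pi)$ by purity. Hence (3) holds. Since $\mathcal I$ is countable, each lattice isomorphism class contains $Y_\Pi$ for only countably many $\Pi$. So there are continuum many classes.
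\end{proof}

\begin{remark}
Restricting embeddings to finite dimensional sublattices shows that each $Y_\Pi$ is homogeneous over all finitely branchable lattices, including $\mathcal U$ and $\BL$. By Theorem \ref{t:two}, it nevertheless fails to be homogeneous over some lattice with two generators.
\end{remark}

\end{document}
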